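\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand\R{\mathbb{R}}

\begin{document}

\centerline{\LARGE A direct proof of the sign uncertainty principle}

\vskip 1.5cm

Bourgain, Clozel and Kahane \cite{bck} attach to each dimension $d$ a constant $B_d$, which measures how soon a function and its Fourier transform can both become nonnegative. Their main result is a lower bound for $B_d$: Th\'eor\`eme~1 on the line, Th\'eor\`eme~3 in general.

Section 1 proves these two theorems together, with their constants, by one argument of a few lines. The usual proof begins by reducing to a radial self-dual function that vanishes at the origin. We make no reduction, and use only the two Fourier integrals and Fubini's theorem.

The other two sections are complements. In section 2 the upper bounds of \cite{bck} are read off two explicit polynomials, with no passage to the limit and no approximate calculation.

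Finally, section 3 gives a different reason for the linear growth of $B_d$. It follows from Heisenberg's inequality itself, with the slope $1/(4\pi)$ in place of the slope $1/(2\pi e)$ of \cite{bck}.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The problem, and a lower bound for $B_d$}

Let $d\ge1$. Let $f$ and $\widehat f$ be continuous integrable functions on Euclidean $\R^d$, with $\widehat f(y)=\int f(x)e^{-2i\pi x\cdot y}dx$. We assume that

\begin{description}
\item[1)] $f$ and $\widehat f$ are real, even and nonzero;
\item[2)] $f(0)\le0$ and $\widehat f(0)\le0$;
\item[3)] $f(x)\ge0$ for $\|x\|\ge a$, and $\widehat f(y)\ge0$ for $\|y\|\ge b$.
\end{description}

The constant $B_d$ is the infimum of $ab$ under these conditions. Each of the two functions is the cosine transform of the other, so they play symmetric roles.

Let $v_d=\pi^{d/2}/\Gamma(\frac d2+1)$ be the volume of the unit ball. Let $\lambda_d$ be the least number $\ge0$ such that every wave $y\mapsto\cos(2\pi x\cdot y)$ has mean $\ge-\lambda_d$ on every ball centred at $0$. Thus
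$$
\lambda_d\le1\,,\qquad
\lambda_1=-\inf_u\frac{\sin u}{u}=0.2172\ldots\,, \leqno(1.1)
$$
and we shall need nothing more about these numbers.

\vskip2mm

\textsc{Theorem} 1. \textit{For every $d\ge1$,}
$$
B_d\ge\frac1\pi\bigg(\frac{\Gamma(\frac d2+1)}{1+\lambda_d}\bigg)^{2/d}.
$$

\textit{Proof.} Write $f=f^+-f^-$, and put $m=\int f^-$ and $n=\int(\widehat f\,)^-$. Since $\int f=\widehat f(0)\le0$, we have $\int f^+\le m$. In particular $m>0$, as $f\ne0$. Bounding the cosine by $1$ where $f$ is negative gives
$$
-\widehat f(y)\le m-\int f^+(x)\cos(2\pi x\cdot y)\,dx\,. \leqno(1.2)
$$
The right-hand side is $\ge0$, so it also majorizes $(\widehat f\,)^-(y)$. Integrate over the ball $\|y\|\le b$, outside which $(\widehat f\,)^-$ vanishes:
$$
n\le v_d\,b^d\Big(m+\lambda_d\int f^+\Big)\le(1+\lambda_d)\,v_d\,b^d\,m\,.
$$
By symmetry, $m\le(1+\lambda_d)\,v_d\,a^d\,n$. Hence $1\le(1+\lambda_d)^2\,v_d^2\,(ab)^d$, which is the theorem. \hfill$\square$

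\vskip2mm

Substituting (1.1), we obtain Th\'eor\`emes 1 and 3 of \cite{bck}:
$$
\sqrt{B_1}\ge\frac1{2(1+\lambda_1)}=0.4107\ldots\,,\qquad B_1\ge0.1687\ldots\,, \leqno(1.3)
$$
$$
B_d\ge\frac1\pi\Big(\frac12\,\Gamma\Big(\frac d2+1\Big)\Big)^{2/d}>\frac d{2\pi e}\,. \leqno(1.4)
$$
The last inequality says that $q(c)=\Gamma(c+1)(e/c)^c$ exceeds $2$ at $c=d/2$. This holds because $q(\frac12)=\sqrt{\pi e/2}>2$, $q(1)=e$, and $q(c+1)/q(c)=e\,(1+1/c)^{-c}>1$.

\vskip2mm

Let us compare with the earlier proofs. In \cite{bck} the function is modified four times before anything is estimated. It is averaged over spheres, dilated so that $a=b$, added to its transform, and corrected by a Gaussian so as to vanish at $0$. One must check that the result is not zero, and this calls on another uncertainty principle: $f$ and $\widehat f$ cannot both have compact support. Then one estimate gives (1.4) and a second gives (1.3). Gon\c calves, Oliveira e Silva and Steinerberger \cite{goss} make the same reductions and carry the second estimate to $d\ge2$. The constant in Theorem~1, written with the Bessel function $J_{d/2}$, is theirs. The recent account in \cite{edw2} also starts from these reductions.

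Inequality (1.2) is adapted from the second estimate of \cite{bck}, to which it reduces when $f=\widehat f$ and $f(0)=0$. Three changes free it from all preparation. Using $m$ instead of $\int f^+$ as the constant term removes the Gaussian correction. Comparing $m$ with $n$ removes the dilation and the self-duality. Averaging a plane wave over the ball removes the radial symmetry.

Multiplying an inequality by its dual is a familiar device, used systematically by A.~and Y.~Wigderson \cite{ww}. Gon\c calves, Oliveira e Silva and Ramos \cite{gosr} also work with the pair $(f,\widehat f)$. Using Plancherel's theorem, they show that the measures of $\{f<0\}$ and $\{\widehat f<0\}$ have product $\ge\frac1{16}$, which falls short of both (1.3) and (1.4). The proof above, with these two sets in place of the balls and $1$ in place of $\lambda_d$, gives $\frac14$.

\section{An upper bound for $B_d$}

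Let $D=\sum x_j\,\partial/\partial x_j$, acting on the Schwartz space. The Fourier transform exchanges $D$ and $-(D+d)$. It therefore commutes with
$$
L=\tfrac14\,D(D+d)\,,
$$
and every function in the image of $L$ vanishes at $0$. (For $d=1$ this operator is classical, from Riemann's integral for the function $\xi$.) Put $X=\pi\|x\|^2$ and $\gamma=e^{-X}=\widehat\gamma$. Then $L\gamma$ and $L^2\gamma$ are real, radial, self-dual and zero at the origin.

On functions of $X$ we have $L=X^2\partial_X^2+(1+\frac d2)X\partial_X$, so
$$
L\gamma=X\Big(X-1-\frac d2\Big)e^{-X}. \leqno(2.1)
$$
This function satisfies 1), 2), 3) with $\pi a^2=\pi b^2=1+\frac d2$. It is the one reached in \cite{bck} as a limit of combinations of three Gaussians.

For $d=1$, apply $L$ once more:
$$
L^2\gamma=\Big(X^4-7X^3+\frac{41}4X^2-\frac94X\Big)e^{-X},
$$
whence
$$
L^2\gamma+\frac{101}{16}\,L\gamma
=X\Big(X-\frac54\Big)\Big(X^2-\frac{23}4X+\frac{75}8\Big)e^{-X}. \leqno(2.2)
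$$
The quadratic factor has discriminant $-\frac{71}{16}$, so it is positive. Thus (2.2) satisfies 1), 2), 3) with $\pi a^2=\pi b^2=\frac54$. We have proved:

\vskip2mm

\textsc{Theorem} 2. \textit{We have $B_d\le\frac{d+2}{2\pi}$ for every $d$, and $B_1\le\frac5{4\pi}<0.398$. Both bounds are realized by radial self-dual Schwartz functions vanishing at $0$.}

\vskip2mm

This contains the upper bounds in Th\'eor\`emes 2 and 4 of \cite{bck}. A numerical construction in \cite{goss} gives the better value $B_1\le0.353$. Th\'eor\`eme~4 also compares $B_d$ with the infimum taken over Schwartz functions. That is a separate question, which we do not treat; Xu \cite{xu} has shown that the two constants are equal.

\section{An argument from Heisenberg's inequality}

Recall (\cite{fs}, \S2) that every $h\in L^2(\R^d)$ satisfies
$$
\int\|x\|^2|h(x)|^2dx\ \int\|y\|^2|\widehat h(y)|^2dy
\ \ge\ \Big(\frac d{4\pi}\int|h|^2\Big)^2. \leqno(3.1)
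$$
Conditions 2) and 3) give no evident control of the second moments of $f^2$ and $\widehat f^{\,2}$. An average over dilations, however, turns these sign conditions into conditions of decay.

Let $d\ge3$, and let $(f,\widehat f)$ satisfy 1), 2), 3) with $a,b>0$. Let $\varphi(s)$ be the mean of $f$ on the sphere of radius $s$, and $f^\#(x)=\varphi(\|x\|)$. Put
$$
h(x)=-\int_0^\infty f^\#(tx)\,\min(1,t^d)\,\frac{dt}t\,. \leqno(3.2)
$$
The function $f^\#$ is bounded and integrable, and $\|f^\#(t\,\cdot)\|_2=t^{-d/2}\|f^\#\|_2$, so the integral converges in $L^2$. The transform of $f^\#(tx)$ is $t^{-d}(\widehat f\,)^\#(y/t)$. Changing $t$ to $1/t$, we see that $\widehat h$ is obtained from $\widehat f$ by the same formula (3.2).

For $r=\|x\|>0$ write $h(x)=r^{-d}u(r)$. Then
$$
\begin{aligned}
u(r)&=-\int_0^\infty\varphi(s)\min(r^d,s^d)\,\frac{ds}s\\
&=-\frac{\widehat f(0)}{d\,v_d}+\int_r^\infty\varphi(s)\,(s^d-r^d)\,\frac{ds}s\,.
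\end{aligned}
\leqno(3.3)
$$
These integrals converge absolutely and are continuous in $r$, since $f\in L^1$. By 2) and 3), \textbf{$u$ is nonnegative and nonincreasing on $[a,\infty[$.}

Moreover $h\ne0$. Otherwise (3.3) at $r=a$ would force $f$ to vanish for $\|x\|\ge a$, and likewise $\widehat f$ would vanish for $\|y\|\ge b$. Then $\widehat f$ would be analytic with compact support, hence zero.

Now put $\rho^2=\frac d{d-2}\,a^2$, so that $\rho>a$ and $\int_a^\infty(r^2-\rho^2)\,r^{-d-1}dr=0$. The monotonicity of $u$ gives
$$
\int_a^\infty(r^2-\rho^2)\,u(r)^2\,r^{-d-1}dr
\le u(\rho)^2\int_a^\infty(r^2-\rho^2)\,r^{-d-1}dr=0\,.
$$
In other words, the integral of $(\|x\|^2-\rho^2)\,h^2$ over $\|x\|\ge a$ is $\le0$. On $\|x\|\le a$ the integrand itself is $\le0$. The same reasoning applies to $\widehat h$, and so
$$
\int\|x\|^2h^2\le\frac{d\,a^2}{d-2}\int h^2\,,\qquad
\int\|y\|^2\,\widehat h^{\,2}\le\frac{d\,b^2}{d-2}\int\widehat h^{\,2}\,.
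$$
By Plancherel's theorem and (3.1), $\frac d{d-2}\,ab\ge\frac d{4\pi}$. Therefore:

\vskip2mm

\textsc{Theorem} 3. \textit{For $d\ge3$ we have $\displaystyle B_d\ge\frac{d-2}{4\pi}$.}

\vskip2mm

The slope $1/(4\pi)$ is due to Edwin \cite{edw1}. He obtains the slightly better bound $B_d\ge d/(4\pi)$ for $d\ge5$, from Beckner's sharp Hausdorff--Young inequality; here the elementary inequality (3.1) suffices. Averages over dilations have served in this subject for other purposes (\cite{oai}, appendix to Chapter~1; \cite{xu}, \S4). Neither slope is optimal: it is shown in \cite{oai} (Chapter~1, Theorem~1.2; see also \cite{edw2}) that $B_d\sim d/\pi^2$.

\end{document}
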